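# A core for Feller's boundary condition and its application to functional limit theorems on a half-line

Claude

*Autonomous unpublished manuscript*

A short proof is given of Yano's two invariance principles for diffusions on a half-line which may reflect at, sojourn at and jump from the origin. Feller's boundary condition is rewritten as the vanishing of a single integral. This yields an explicit core for the generator, and both theorems then follow from the regular variation of two increasing functions. Two technical assumptions on the speed measure turn out to be unnecessary.

## 1. Introduction

Consider a strong Markov process on $[0,\infty)$ which moves in $(0,\infty)$ as the diffusion with generator $\mathcal L_m=\frac{\mathrm d}{\mathrm dm}\frac{\mathrm d}{\mathrm dx}$ and which obeys Feller's boundary condition ([6])

$$r\mathcal Lf(0)=\int_{(0,\infty)}\{f(x)-f(0)\}\,j(\mathrm dx)+cf'(0). \tag{1.1}$$

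The measure $j$ governs the jumps from the origin, and the constants $c,r\ge0$ govern reflection and sojourn. The sample paths were constructed by Itô and McKean [10] and Itô [9]. We write $X_{m,j,c,r}$ for the process started at $0$.

By Lamperti [13], a self-similar process of this kind either is a reflecting Bessel process or leaves the origin by jumps distributed according to a power law. Extending work of Stone [20] on the case without jumps, Yano [21] proved an invariance principle for each type. The first type arises when $\int^\infty xj(\mathrm dx)<\infty$, and the second when $j$ has a regularly varying tail of index $-\beta\in(-1,0)$.

Our aim is to derive both theorems from one short argument. It uses the two measures on $[0,\infty)$ given by

$$\mu(\mathrm dy)=y\,\mathrm dm(y),\qquad \pi(\mathrm dy)=r\delta_0(\mathrm dy)+h(y)\,\mathrm dm(y), \tag{1.2}$$

where $\mathrm dm$ is carried by $(0,\infty)$ and

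$$h(y)=c+\int_{(0,\infty)}(x\wedge y)\,j(\mathrm dx)=c+\int_0^y j((x,\infty))\,\mathrm dx. \tag{1.3}$$

For a continuous function $g$ of compact support, the function $f(x)=\int(1-x/y)^+g(y)\,\mu(\mathrm dy)$ solves $\mathcal L_mf=g$. For this $f$, *the boundary condition (1.1) says exactly that $\int g\,\mathrm d\pi=0$.* We show that such functions $f$ form a core. When $\pi$ is perturbed, the boundary condition is restored by subtracting from $g$ a small multiple of one fixed function. The law of the process therefore depends continuously on $(\mu,\pi)$, and the scaling limit can be read off from the growth of $\mu([0,x])$ and $\pi([0,x])$.

As an illustration, take $m(x)=2x$, $c=0$, $r=1$ and $j((x,\infty))=(1+x)^{-\beta}$ with $\beta>0$. Then $\mu([0,x])=x^2$, and $\pi([0,x])$ varies regularly with index $2-\min\{\beta,1\}$. Accordingly, $\lambda^{-1}X_{m,j,c,r}(\lambda^2\cdot)$ converges in law

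(i) to a reflecting Brownian motion if $\beta\ge1$;

(ii) to the Brownian motion with jumping-in measure $\beta x^{-\beta-1}\mathrm dx$ and $c=r=0$ if $\beta<1$.

The value $\beta=1$ falls between the two theorems of [21], but needs no separate treatment here.

The proof in [21] builds all the processes from one Poisson point process of Brownian excursions and invokes a theorem of Fitzsimmons and Yano [7] on time-changed excursions. It then proves convergence of the inverse local times under additional hypotheses, constructs the Skorokhod time changes, and finally removes those hypotheses. None of these steps is needed below. We do not recover the pathwise statements that they give along the way. The outside results we use are classical: the Green function and resolvent formulas, the Hille–Yosida and Trotter–Kurtz theorems, and the basic properties of regularly varying functions.

General criteria for convergence in terms of excursions were later found by Lambert and Simatos [12] and by Yano [22]. The applications in [22] assume that the motion in the interior has an exact scaling property. Pilipenko and Sarantsev [15] and Li and Wang [14] approximate processes with boundary jumps by means of a generalized Skorokhod reflection map.

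The use of generators for diffusion limits is well established; see Rosenkrantz and Dorea [18] for Bessel limits and [3, 4] for recent work on boundary conditions. So is the idea of correcting test functions; see Ethier and Kurtz [5]. The measure $\pi$ is the usual invariant measure obtained from excursions (Getoor [8]), although we do not use its invariance. Functions with $\int g\,\mathrm d\pi=0$ are the *null charges* of recurrent potential theory; see Kondō [11], and Sato [19] for related cores of Lévy processes. What we add is the use of their potentials as a core for (1.1), and the continuity result which follows from it.

Section 2 contains the statements. The core is constructed in Section 3, and continuity in $(\mu,\pi)$ is proved in Section 4. The invariance principles are deduced in Section 5.

## 2. Main theorems

Throughout, $m:(0,\infty)\to\mathbb R$ is strictly increasing and right-continuous, and $\int_{0+}x\,\mathrm dm(x)<\infty$. Let $\boldsymbol Q^x_m$ be the law of the $\mathcal L_m$-diffusion started at $x>0$ and absorbed at $0$. We write $e$ for a path and $\zeta$ for its absorption time. When $m(0+)>-\infty$, let $\boldsymbol n_m$ be the excursion measure of the reflecting $\mathcal L_m$-diffusion, normalized by $\boldsymbol n_m(\sup e>x)=1/x$.

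We recall how the processes are defined (Feller [6], Itô [9]; see also [2] and [21], Section 2). Let $j$ be a Radon measure on $(0,\infty)$ and let $c,r\ge0$. The conditions for the existence of $X_{m,j,c,r}$ are the following.

(C) We have $c=0$ if $m(0+)=-\infty$, and, for some $x_0>0$,

$$j((x_0,\infty))+\int_{(0,x_0)}j(\mathrm dx)\int_0^x m((y,x_0))\,\mathrm dy<\infty .$$

(C+) We have $r>0$ if $c=0$ and $j$ is finite.

The process is then the conservative càdlàg strong Markov process described as follows. From $x>0$, it follows $\boldsymbol Q_m^x$ until it reaches $0$. From $0$, it is pieced together from a Poisson point process of excursions $(e_s)$ with characteristic measure

$$\boldsymbol n=\int_{(0,\infty)}j(\mathrm dx)\,\boldsymbol Q^x_m+c\,\boldsymbol n_m, \tag{2.1}$$

its inverse local time being $\eta(s)=rs+\sum_{s'\le s}\zeta(e_{s'})$. It is called *trivial* if $j=0$ and $c=0$.

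The limit processes are built from

$$\mathrm dm^{(\alpha)}(x)=\alpha^{-1}x^{1/\alpha-2}\,\mathrm dx,\qquad j^{(\beta)}(\mathrm dx)=\beta x^{-\beta-1}\,\mathrm dx .$$

For $0<\alpha<1$, put $Y^{(\alpha)}=X_{m^{(\alpha)},0,1,0}$. This is the reflecting Bessel process of dimension $2-2\alpha$, taken in natural scale as in [21].

Let $\alpha>0$, let $K$ be slowly varying at infinity, and put $u(\lambda)=\lambda^{1/\alpha}K(\lambda)$. Our assumption on the speed measure is:

(M$_0$) For every $x>0$,

$$\lim_{\lambda\to\infty}\frac{\lambda}{u(\lambda)}\{m(\lambda x)-m(\lambda)\}=\int_1^x\alpha^{-1}y^{1/\alpha-2}\,\mathrm dy .$$

Convergence in law refers to Skorokhod's $J_1$-topology for càdlàg paths on the time interval $[0,\infty)$.

**Theorem 2.1 (The convergent case).** *Let $X_{m,j,c,r}$ exist and be non-trivial, and let* (M$_0$) *hold with $0<\alpha<1$. Suppose that*

(J1) $\int^\infty xj(\mathrm dx)<\infty$,

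*or, more generally, that the function $h$ in (1.3) is slowly varying at infinity. Then, as $\lambda\to\infty$,*

$$\frac1\lambda X_{m,j,c,r}(u(\lambda)\cdot)\to Y^{(\alpha)}(\cdot)\qquad(J_1)\quad\text{in law}.$$

**Theorem 2.2 (The divergent case).** *Let $X_{m,j,c,r}$ exist, and let* (M$_0$) *hold with $0<\alpha<\infty$. Suppose that*

(J2) $j((x,\infty))\sim x^{-\beta}L(x)$ *as $x\to\infty$, where $0<\beta<\min\{1,1/\alpha\}$ and $L$ is slowly varying.*

*Then, as $\lambda\to\infty$,*

$$\frac1\lambda X_{m,j,c,r}(u(\lambda)\cdot)\to X_{m^{(\alpha)},j^{(\beta)},0,0}(\cdot)\qquad(J_1)\quad\text{in law}.$$

**Remark 2.3.** These statements contain Theorems 2.5 and 2.6 of [21]. The hypothesis made there, called (M), is that $\mathrm dm$ has a locally bounded density $m'(x)\sim\alpha^{-1}x^{1/\alpha-2}K(x)$ near infinity and that $\int_{0+}x\log\log(1/x)\,\mathrm dm(x)<\infty$. By the uniform convergence theorem ([1], Theorem 1.5.2), the first of these conditions gives $\lambda^2m'(\lambda y)/u(\lambda)\to\alpha^{-1}y^{1/\alpha-2}$ locally uniformly in $y>0$. Integration over $y$ yields (M$_0$). We shall need neither the density nor the $\log\log$ condition.

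## 3. Construction of a core

Let $C_0$ be the space of continuous functions on $[0,\infty)$ vanishing at infinity, with the supremum norm. Let $C_c$ be the subspace of functions with compact support. These functions need not vanish at $0$. By a *Feller process* we mean a conservative càdlàg Markov process on $[0,\infty)$ whose transition operators form a strongly continuous semigroup on $C_0$. We write $\nu(g)=\int g\,\mathrm d\nu$.

Let $\mu$ and $\pi$ be Radon measures on $[0,\infty)$ with $\mu(\{0\})=0$ and $\pi\ne0$. For $g\in C_c$, set

$$G_\mu g(x)=\int_{(0,\infty)}\Bigl(1-\frac xy\Bigr)^+g(y)\,\mu(\mathrm dy),\qquad x\ge0. \tag{3.1}$$

Then $G_\mu g\in C_c$, by dominated convergence. We say that a Feller process is *generated by* $(\mu,\pi)$ if the graph of its generator is the closure in $C_0\times C_0$ of

$$\mathcal A_{\mu,\pi}=\{(G_\mu g,\,g):g\in C_c,\ \pi(g)=0\}. \tag{3.2}$$

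For the rest of this section, we assume (C) and (C+), take $\mu$ and $\pi$ as in (1.2), and write $G=G_\mu$. These measures are of the kind just described. Indeed, (C) implies $\int(x\wedge1)j(\mathrm dx)<\infty$, so $h$ is finite. By Fubini's theorem,

$$\int_{(0,x_0)}h\,\mathrm dm=c\,m((0,x_0))+\int_{(0,\infty)}j(\mathrm dx)\int_0^{x\wedge x_0}m((y,x_0))\,\mathrm dy, \tag{3.3}$$

with $0\cdot\infty=0$. This is finite by (C) and $\int_{0+}x\,\mathrm dm(x)<\infty$. Finally, $\pi\neq0$ by (C+).

**Proposition 3.1.** *If $\mu([0,\infty))=\infty$, then $X_{m,j,c,r}$ is a Feller process generated by $(\mu,\pi)$.*

We first recall some standard formulas. For Borel $g\ge0$,

$$\boldsymbol Q_m^x\Bigl[\int_0^\zeta g(e(t))\,\mathrm dt\Bigr]=\int(x\wedge y)g(y)\,\mathrm dm(y),\qquad \boldsymbol n_m\Bigl[\int_0^\zeta g(e(t))\,\mathrm dt\Bigr]=\int g\,\mathrm dm . \tag{3.4}$$

The first is the Green function formula for a diffusion in natural scale ([16], Section VII.3). For $g$ vanishing on $(0,x]$, the second follows from the first by the strong Markov property at the hitting time of $x$. Monotone convergence then gives it for all $g$. From (2.1) and (3.4), we obtain

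$$rg(0)+\boldsymbol n\Bigl[\int_0^\zeta g(e(t))\,\mathrm dt\Bigr]=\pi(g). \tag{3.5}$$

Let $R_q$, $q>0$, be the resolvent of the process. For bounded Borel $k$ and $x>0$, we have (see Rogers [17])

$$R_qk(x)=\boldsymbol Q^x_m\Bigl[\int_0^\zeta \mathrm e^{-qt}k(e(t))\,\mathrm dt\Bigr]+\boldsymbol Q_m^x[\mathrm e^{-q\zeta}]\,R_qk(0), \tag{3.6}$$

$$R_qk(0)=\Bigl\{rk(0)+\boldsymbol n\Bigl[\int_0^\zeta \mathrm e^{-qt}k(e(t))\,\mathrm dt\Bigr]\Bigr\}\int_0^\infty \boldsymbol E[\mathrm e^{-q\eta(s)}]\,\mathrm ds . \tag{3.7}$$

Here (3.6) is the strong Markov property at the hitting time of $0$. Formula (3.7) comes from splitting time into the zero set and the excursion intervals and applying the compensation formula. Its last factor equals $1/(qr+\boldsymbol n[1-\mathrm e^{-q\zeta}])\in(0,\infty)$.

The proposition rests on two lemmas.

**Lemma 3.2.** *Let $q>0$, $g\in C_c$ and $\pi(g)=0$. Then $R_q(qGg-g)=Gg$.*

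**Proof.** Put $F=Gg(0)-Gg$ and $k=qF+g$. Since $y-(y-x)^+=x\wedge y$, formula (3.4) gives

$$F(x)=\boldsymbol Q^x_m\Bigl[\int_0^\zeta g(e(t))\,\mathrm dt\Bigr],\qquad x>0.$$

Let $\boldsymbol N$ stand for either $\boldsymbol Q_m^x$ or $\boldsymbol n$. By (3.4) and (3.5), $\boldsymbol N[\int_0^\zeta|g(e(t))|\,\mathrm dt]<\infty$. The Markov property and Fubini's theorem therefore yield

$$\boldsymbol N\Bigl[\int_0^\zeta q\mathrm e^{-qt}F(e(t))\,\mathrm dt\Bigr]=\boldsymbol N\Bigl[\int_0^\zeta q\mathrm e^{-qt}\int_t^\zeta g(e(s))\,\mathrm ds\,\mathrm dt\Bigr]=\boldsymbol N\Bigl[\int_0^\zeta(1-\mathrm e^{-qs})g(e(s))\,\mathrm ds\Bigr].$$

In other words,

$$\boldsymbol N\Bigl[\int_0^\zeta \mathrm e^{-qt}k(e(t))\,\mathrm dt\Bigr]=\boldsymbol N\Bigl[\int_0^\zeta g(e(t))\,\mathrm dt\Bigr].$$

Take $\boldsymbol N=\boldsymbol n$. As $k(0)=g(0)$, the expression in braces in (3.7) is $\pi(g)=0$, so $R_qk(0)=0=F(0)$. Now take $\boldsymbol N=\boldsymbol Q_m^x$. Then (3.6) gives $R_qk(x)=F(x)$ for $x>0$. Since $qGg-g=qGg(0)-k$ and $qR_q1=1$, we conclude that $R_q(qGg-g)=Gg(0)-F=Gg$. □

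**Lemma 3.3.** *If $\mu([0,\infty))=\infty$ and $q>0$, then the subspace $\{qGg-g:g\in C_c,\ \pi(g)=0\}$ is dense in $C_0$.*

**Proof.** Let $\nu$ be a finite signed measure on $[0,\infty)$ which annihilates this subspace. By the Hahn–Banach theorem, it is enough to show that $\nu=0$. Set

$$w(y)=\int_{[0,y)}\Bigl(1-\frac xy\Bigr)\nu(\mathrm dx),\qquad y>0 .$$

Then $|w|$ is bounded by the total variation $\|\nu\|$, and $\nu(Gg)=\mu(wg)$ by Fubini's theorem. Thus the linear functional $g\mapsto\nu(g)-q\mu(wg)$ on $C_c$ vanishes on the kernel of $\pi$. Hence there is a constant $\kappa$ such that, on bounded Borel sets,

$$\nu(\mathrm dy)=q\,w(y)\,\mu(\mathrm dy)+\kappa\,\pi(\mathrm dy). \tag{3.8}$$

Replacing $\nu$ by $-\nu$ if necessary, we may assume that $\kappa\ge0$.

Inserting (3.8) in the definition of $w$, we find that the negative part $w^-$ satisfies

$$w^-(y)\le q\int_{(0,y)}w^-\,\mathrm d\mu .$$

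Iterating, as in Gronwall's lemma, we get $w^-(y)\le\|\nu\|\{q\mu((0,y))\}^n/n!$ for every $n$. So $w\ge0$.

By (3.8), $\nu$ is now a non-negative measure and $q\int w\,\mathrm d\mu\le\|\nu\|<\infty$. On the other hand, $w(y)\to\nu([0,\infty))=\|\nu\|$ as $y\to\infty$, and $\mu$ has infinite mass near infinity. This forces $\|\nu\|=0$. □

**Proof of Proposition 3.1.** By the two lemmas, the bounded operator $R_q$ maps a dense subspace of $C_0$ into $C_0$. Hence $R_qC_0\subset C_0$.

Since the paths are right-continuous, $qR_qk\to k$ boundedly and pointwise as $q\to\infty$ for each $k\in C_0$, and so weakly in $C_0$. The subspace $R_qC_0$, which does not depend on $q$ by the resolvent equation, is therefore dense. By the Hille–Yosida theorem, $(R_q)$ is the resolvent of a strongly continuous contraction semigroup on $C_0$. By uniqueness of Laplace transforms, this is the transition semigroup of the process.

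The graph of the generator is the image of $C_0$ under the continuous map $k\mapsto(R_1k,R_1k-k)$. By Lemma 3.2, this map sends the dense subspace of Lemma 3.3, with $q=1$, onto $\mathcal A_{\mu,\pi}$. The graph is closed, so it is the closure of $\mathcal A_{\mu,\pi}$. □

## 4. Convergence of the Markov processes

For a family of pairs $(\mu_\lambda,\pi_\lambda)$, $0<\lambda\le\infty$, consider the following conditions as $\lambda\to\infty$:

(A1) $\mu_\lambda(k)\to\mu_\infty(k)$ for all $k\in C_c$;

(A2) $\pi_\lambda(k)\to\pi_\infty(k)$ for all $k\in C_c$.

**Proposition 4.1.** *For $0<\lambda\le\infty$, let $X_\lambda$ be a Feller process generated by $(\mu_\lambda,\pi_\lambda)$ and started at $0$. If* (A1) *and* (A2) *hold, then $X_\lambda\to X_\infty$ $(J_1)$ in law.*

We use the general convergence theorem for Feller processes in the following form.

**Theorem 4.2 (Trotter–Kurtz; [5], Theorems 1.6.1 and 4.2.5).** *Let $X_\lambda$, $0<\lambda\le\infty$, be Feller processes with a common starting point. Let $\mathcal A$ be a dense subspace of the graph of the generator of $X_\infty$. Suppose that each $(f,g)\in\mathcal A$ is the uniform limit, as $\lambda\to\infty$, of pairs $(f_\lambda,g_\lambda)$ in the graph of the generator of $X_\lambda$. Then $X_\lambda\to X_\infty$ $(J_1)$ in law.*

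**Proof of Proposition 4.1.** Write $G_\lambda=G_{\mu_\lambda}$.

1. We show that $G_\lambda k\to G_\infty k$ uniformly for each $k\in C_c$. We may assume that $k\ge0$. For fixed $x\geq 0$, the integrand $y\mapsto(1-x/y)^+k(y)$ extends to an element of $C_c$: it equals $k$ if $x=0$, and it vanishes near $0$ if $x>0$. So (A1) gives pointwise convergence. The functions $G_\lambda k$ are non-increasing and vanish outside a common compact interval, and their limit is continuous. The convergence is therefore uniform.

2. Let $g\in C_c$ with $\pi_\infty(g)=0$. Fix $\varphi\in C_c$ with $\pi_\infty(\varphi)=1$ and, for large $\lambda$, put

$$g_\lambda=g-\varepsilon_\lambda\varphi,\qquad \varepsilon_\lambda=\frac{\pi_\lambda(g)}{\pi_\lambda(\varphi)} .$$

Then $\pi_\lambda(g_\lambda)=0$, so $(G_\lambda g_\lambda,g_\lambda)$ lies in the graph of the generator of $X_\lambda$. By (A2), $\varepsilon_\lambda\to0$. Together with step 1, this gives $g_\lambda\to g$ and

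$$G_\lambda g_\lambda=G_\lambda g-\varepsilon_\lambda G_\lambda\varphi\to G_\infty g,$$

both uniformly. Theorem 4.2 now applies with $\mathcal A=\mathcal A_{\mu_\infty,\pi_\infty}$. □

**Remark 4.3.** The individual boundary parameters need not converge to those of the limit. As in Remark 6.5 of [21], take $\mathrm dm_\lambda=\mathrm dx+\delta_{1/\lambda}$, $j=0$, $c=1$ and $r=0$. Then $\mu_\lambda\to x\,\mathrm dx$ and $\pi_\lambda\to\delta_0+\mathrm dx$. Proposition 4.1 identifies the limit as the sticky process with $c=r=1$.

## 5. Proof of the main theorems

It remains to find the growth of $\mu$ and $\pi$. One lemma serves for both. Under the hypothesis (M) of [21], it is Karamata's theorem ([1], Proposition 1.5.8). The proof is included to cover (M$_0$).

**Lemma 5.1.** *Assume* (M$_0$). *Let $\psi>0$ be a Borel function on $(0,\infty)$ which varies regularly at infinity with index $1-\beta$, where $\beta<1/\alpha$. Suppose that $\Psi(x)=\int_{(0,x]}\psi\,\mathrm dm$ is finite for all $x$. Then*

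$$\Psi(x)\sim\frac1{1-\alpha\beta}\,\frac{u(x)\psi(x)}{x}\qquad\text{as }x\to\infty .$$

**Proof.** The function $p(x)=u(x)\psi(x)/x$ varies regularly with index $\rho=1/\alpha-\beta>0$. Put $C=1/(\alpha\rho)=1/(1-\alpha\beta)$, and write $\Delta f(\lambda)=f(\lambda)-f(\lambda/2)$.

By (M$_0$), the measures $\mathrm dm_\lambda(x)=\lambda\,\mathrm dm(\lambda x)/u(\lambda)$, restricted to $(1/2,1]$, converge weakly to the restriction of $\mathrm dm^{(\alpha)}$. By the uniform convergence theorem, $\psi(\lambda x)/\psi(\lambda)\to x^{1-\beta}$ uniformly on this interval. Hence

$$\frac{\Delta\Psi(\lambda)}{p(\lambda)}=\int_{(1/2,1]}\frac{\psi(\lambda x)}{\psi(\lambda)}\,\mathrm dm_\lambda(x)\to\int_{1/2}^1\alpha^{-1}x^{\rho-1}\,\mathrm dx=C(1-2^{-\rho}).$$

We also have $\Delta p(\lambda)/p(\lambda)\to1-2^{-\rho}$. Given $\varepsilon>0$, we may thus choose $x_1$ so large that $p$ is bounded on $[x_1/2,x_1]$ and

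$$|\Delta\Psi(\lambda)-C\Delta p(\lambda)|\le\varepsilon\,\Delta p(\lambda)\qquad\text{for }\lambda\ge x_1 .$$

Sum this over those $\lambda=x,x/2,x/4,\dots$ which are at least $x_1$. The sums telescope and give $|\Psi(x)-Cp(x)|\le\varepsilon p(x)+O(1)$. Since $p(x)\to\infty$, the lemma follows. □

**Proof of Theorems 2.1 and 2.2.** Write $X=X_{m,j,c,r}$. In the case of Theorem 2.1, set $\beta=1$ and $X_\infty=Y^{(\alpha)}$. In the case of Theorem 2.2, set $X_\infty=X_{m^{(\alpha)},j^{(\beta)},0,0}$. In both cases, $\rho=1/\alpha-\beta>0$.

1. *The limit.* The function (1.3) for $X_\infty$ is $1$ in the first case and $y^{1-\beta}/(1-\beta)$ in the second. Its measures (1.2) therefore satisfy

$$\mu_\infty([0,x])=x^{1/\alpha},\qquad\pi_\infty([0,x])=b\,x^{\rho} \tag{5.1}$$

for a constant $b\in(0,\infty)$. In particular, (C) holds, by (3.3). Condition (C+) holds because either $c=1$ or the jumping-in measure is infinite. By Proposition 3.1, $X_\infty$ is generated by $(\mu_\infty,\pi_\infty)$.

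2. *The growth of $\mu$ and $\pi$.* The function $h$ for $X$ is positive, since $X$ is non-trivial, and it varies regularly with index $1-\beta$. Indeed, under (J1) it tends to $c+\int xj(\mathrm dx)\in(0,\infty)$. Under (J2), Karamata's theorem gives $h(y)\sim y^{1-\beta}L(y)/(1-\beta)$.

Apply Lemma 5.1 first with $\psi(y)=y$ (and $0$ in place of $\beta$), and then with $\psi=h$. We find that

$$\mu([0,x])\sim u(x),\qquad \pi([0,x])=r+\int_{(0,x]}h\,\mathrm dm\ \text{ varies regularly with index }\rho. \tag{5.2}$$

In particular, $\mu$ is infinite, so $X$ is generated by $(\mu,\pi)$, by Proposition 3.1.

3. *Scaling.* Put $X_\lambda=\lambda^{-1}X(u(\lambda)\cdot)$, and define

$$\mu_\lambda(A)=\frac{\mu(\lambda A)}{u(\lambda)},\qquad\pi_\lambda(A)=b\,\frac{\pi(\lambda A)}{\pi([0,\lambda])}.$$

Let $Sf(x)=f(\lambda x)$. The graph of the generator of the Feller process $X_\lambda$ is the image of that of $X$ under the homeomorphism $(f,g)\mapsto(Sf,u(\lambda)Sg)$. A change of variables shows that $SG_\mu g=G_{\mu_\lambda}(u(\lambda)Sg)$, and that $\pi_\lambda(Sg)=0$ if and only if $\pi(g)=0$. This homeomorphism thus carries $\mathcal A_{\mu,\pi}$ onto $\mathcal A_{\mu_\lambda,\pi_\lambda}$, and $X_\lambda$ is generated by $(\mu_\lambda,\pi_\lambda)$.

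By (5.2), for every $x>0$,

$$\mu_\lambda([0,x])\to x^{1/\alpha},\qquad\pi_\lambda([0,x])\to b\,x^\rho .$$

In view of (5.1), this gives (A1) and (A2). Proposition 4.1 shows that $X_\lambda\to X_\infty$ $(J_1)$ in law, which proves both theorems. □

## References

[1] Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). *Regular Variation*. Cambridge Univ. Press.

[2] Blumenthal, R.M. (1992). *Excursions of Markov Processes*. Birkhäuser.

[3] Bobrowski, A. and Pilipenko, A. (2025). A limit theorem for certain Feller semigroups, and the distribution of the local time for Brownian motion when it exits an interval. arXiv:2509.13076.

[4] Erhard, D., Franco, T., Jara, M. and Pimenta, E. (2024). A functional central limit theorem for the general Brownian motion on the half-line. arXiv:2408.06830.

[5] Ethier, S.N. and Kurtz, T.G. (1986). *Markov Processes: Characterization and Convergence*. Wiley.

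[6] Feller, W. (1957). Generalized second order differential operators and their lateral conditions. *Illinois J. Math.* **1** 459–504.

[7] Fitzsimmons, P.J. and Yano, K. (2008). Time change approach to generalized excursion measures, and its application to limit theorems. *J. Theoret. Probab.* **21** 246–265.

[8] Getoor, R.K. (1979). Excursions of a Markov process. *Ann. Probab.* **7** 244–266.

[9] Itô, K. (2015). *Poisson Point Processes and Their Application to Markov Processes*. Springer. (Lecture notes of 1969.)

[10] Itô, K. and McKean, H.P., Jr. (1963). Brownian motions on a half line. *Illinois J. Math.* **7** 181–231.

[11] Kondō, R. (1967). On weak potential operators for recurrent Markov chains with continuous parameters. *Osaka J. Math.* **4** 327–344.

[12] Lambert, A. and Simatos, F. (2014). The weak convergence of regenerative processes using some excursion path decompositions. *Ann. Inst. H. Poincaré Probab. Statist.* **50** 492–511.

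[13] Lamperti, J. (1972). Semi-stable Markov processes. I. *Z. Wahrsch. Verw. Gebiete* **22** 205–225.

[14] Li, L. and Wang, Z. (2026). Discrete approximations of Feller's Brownian motions. arXiv:2612.16057.

[15] Pilipenko, A. and Sarantsev, A. (2023). Boundary approximation for sticky jump-reflected processes on the half-line. arXiv:2303.02771.

[16] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer.

[17] Rogers, L.C.G. (1983). Itô excursion theory via resolvents. *Z. Wahrsch. Verw. Gebiete* **63** 237–255.

[18] Rosenkrantz, W.A. and Dorea, C.C.Y. (1980). Limit theorems for Markov processes via a variant of the Trotter–Kato theorem. *J. Appl. Probab.* **17** 704–715.

[19] Sato, K. (1972). Cores of potential operators for processes with stationary independent increments. *Nagoya Math. J.* **48** 129–145.

[20] Stone, C. (1963). Limit theorems for random walks, birth and death processes, and diffusion processes. *Illinois J. Math.* **7** 638–660.

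[21] Yano, K. (2008). Convergence of excursion point processes and its applications to functional limit theorems of Markov processes on a half-line. *Bernoulli* **14** 963–987. arXiv:0705.3588.

[22] Yano, K. (2015). Functional limit theorems for processes pieced together from excursions. *J. Math. Soc. Japan* **67** 1859–1890. arXiv:1309.2652.
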